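\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,url,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\W{\mathbb W}
\def\F{\mathcal F}
\def\P{\mathcal P}
\def\D{\mathcal D}
\def\tM{\widetilde M}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Stated $SL_n$-skein modules, $q$-Weyl algebras, and computability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Skein theory, $SL_n$, holonomic module, Bernstein--Sato polynomial, algorithm}

\begin{abstract}
We give an algorithm that computes a basis of the $SL_n$-skein module of any closed oriented 3-manifold. It works for every $n\ge 2$ and every quantum parameter that is not a root of unity, and it decides whether two webs are equal in the skein module.

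Using stated skein theory, we present the skein module as a quotient of a polynomial module over a $q$-Weyl algebra. We prove that this presentation is holonomic and has a Bernstein--Sato polynomial.

As applications, we bound the dimension by a polynomial in the length of a Heegaard diagram, and we show that the dimension takes its generic value at all but finitely many algebraic parameters of any given degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $n\geq 2$, the ground ring $R$ is a field of characteristic zero, and $v\in R^\times$ is not a root of unity. We put $q=v^{2n}$. All 3-manifolds are compact, connected and oriented.

The {\bf $SL_n$-skein module} $S_n(M,v)$ of a 3-manifold $M$ is spanned by the $n$-webs in $M$, modulo local relations \cite{Si}. For $n=2$ it is isomorphic to the Kauffman bracket skein module. L\^e and Sikora extended it to marked 3-manifolds \cite{LS}. Wang showed that these stated skein modules form a TQFT \cite{Wa}, following the work of Costantino and L\^e for $n=2$ \cite{CL}. One motivation given in \cite{Wa} is the problem of computing the dimension of $S_n(M,v)$ for closed $M$.

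For transcendental $v$, Gunningham, Jordan and Safronov proved that this dimension is finite, as Witten had conjectured \cite{GJS}. Their proof is not constructive. For $n=2$, Belletti and Detcherry gave an algorithm that produces a finite spanning set \cite{BD}. To obtain the dimension one must also know when all relations have been found. For $n\geq 3$ we know of no earlier procedure even for a spanning set. Our main result solves the problem in every rank.

\begin{theorem}\label{A}
There is an algorithm whose input consists of an integer $n\geq2$, a Heegaard diagram of a closed 3-manifold $M$, and a parameter $v$, which is an indeterminate or a nonzero algebraic number that is not a root of unity. Its output is a basis of $S_n(M,v)$ over $\mathbb Q(v)$. It also computes the coordinates of any given $n$-web in this basis.
\end{theorem}

Let $\Sigma$ be a surface of genus $g\geq 1$ with one boundary circle, and fix a wedge of $2g$ circles onto which $\Sigma$ retracts by deformation. We draw a genus $g$ Heegaard diagram as $g$ disjoint curves $c_1,\dots,c_g$ in $\Sigma$, see subsection \ref{handlebody}. Its {\bf length} $c\geq1$ is the number of points in which these curves meet the wedge.

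Theorem \ref{A} rests on the following structure theorem. The $q$-Weyl algebra $\W$, its module $\F$, its filtration $\W_m$ and its indicial elements are defined in Section \ref{weyl}.

\begin{theorem}\label{B}
Let $M$ be a closed 3-manifold with a Heegaard diagram of genus $g$ and length $c$, and let $\W$ be the $q$-Weyl algebra in $d=gn^2$ variables. The diagram determines explicit elements $r_1,\dots,r_N\in \W$ such that the right ideal $I=\sum_i r_i\W$ has the following properties.
\begin{enumerate}
\item $S_n(M,v)\simeq \F/I\F$.
\item $\dim \W_m/(I\cap \W_m)\leq C\,c^{\,g(n^2-1)}m^{d}$ for all $m\geq1$, where $C$ depends only on $n$ and $g$.
\item $I$ contains an indicial element.
\end{enumerate}
\end{theorem}

Part (2) says that $\W/I$ is holonomic, and part (3) gives a Bernstein--Sato polynomial. Holonomicity appears in this subject in \cite{GL}, in \cite{GJS} through deformation quantization at $q=1$, and in the work of Jordan and Romaidis on $SL_2$ and $GL_2$ \cite{JR}. The new step here is the passage, in every rank, from the stated skein algebra of a Heegaard surface to an ordinary $q$-Weyl algebra, without any increase in the growth exponent. This is done in Section \ref{holonomic}.

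We give two more applications. For $n=2$, dimension bounds from Heegaard splittings are studied by Belletti \cite{Be}.

\begin{theorem}\label{C}
If a closed 3-manifold $M$ has a Heegaard diagram of genus $g$ and length $c$, then
$$\dim_R S_n(M,v)\leq C\,c^{\,g(n^2-1)},$$
where $C$ depends only on $n$ and $g$. In particular, the bound is independent of $v$.
\end{theorem}

\begin{theorem}\label{Dthm}
Fix $n$, a closed 3-manifold $M$, and $\delta\geq 1$. For all but finitely many algebraic numbers $\zeta$ of degree at most $\delta$, the dimension of $S_n(M,\zeta)$ equals the dimension of $S_n(M,v)$ for an indeterminate $v$.
\end{theorem}

Several ideas are borrowed. Section \ref{weyl} is modeled on the theory of $b$-functions for $D$-modules \cite{Ber}, its $q$-analogue \cite{Sa}, and the restriction algorithm of Oaku and Takayama \cite{OT}. Obtaining recurrences from the growth of the skein module of a handlebody is the strategy of \cite{BD}. The first step in the proof of Proposition \ref{main} is a form of Alekseev's decoupling of handles \cite{Al}.

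We do not bound the running time of the algorithm, and we do not prove that the exceptional set in Theorem \ref{Dthm} consists of roots of unity.

\section{Preliminary}

\subsection{Quantum matrices}\label{matrices}
We refer to \cite{KS,PW} for this subsection. The algebra $O_q(M_n)$ is generated by $u_{ij}$, $1\le i,j\le n$, with the relations
\begin{gather*}
u_{ij}u_{il}=q\,u_{il}u_{ij},\qquad u_{ij}u_{kj}=q\,u_{kj}u_{ij},\qquad u_{il}u_{kj}=u_{kj}u_{il},\\
u_{ij}u_{kl}-u_{kl}u_{ij}=(q-q^{-1})u_{il}u_{kj}
\end{gather*}
for $i<k$ and $j<l$. It is a graded domain. It has the basis $u^a=\prod u_{ij}^{a_{ij}}$, where the factors are read row by row. By the third relation, reading them column by column gives the same element. The element $\det_q$ is central, and $O_q(SL_n)=O_q(M_n)/(\det_q-1)$.

Let $\Delta$ be the quantum minor on the rows and columns $2,\dots,n$. For $i,j\geq2$,
\begin{equation}\label{minor}
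\begin{gathered}
u_{11}\Delta-q^2\Delta u_{11}=(1-q^2){\det}_q,\\
u_{1j}\Delta=q\,\Delta u_{1j},\qquad u_{i1}\Delta=q\,\Delta u_{i1},\qquad u_{ij}\Delta=\Delta u_{ij}.
\end{gathered}
\end{equation}

The $R$-matrix defines two matrices $l^+,l^-$ of linear functionals on $O_q(SL_n)$. They are triangular, of opposite types, and their entries generate an algebra $U$, a version of $U_q(\mathfrak{sl}_n)$. The diagonal entries are group-like elements $K_a^{\pm1}$. The entries next to the diagonal are the Chevalley generators, up to nonzero scalars and factors $K_a^{\pm1}$. These two kinds of elements generate $U$.

The algebra $U$ acts on $O_q(M_n)$ in two commuting ways, the {\bf row action} and the {\bf column action}. Both commute with multiplication by $\det_q$. In the row action, $K_a$ multiplies a monomial of degree $k$ having $k_a$ factors from row $a$ by $q^{k_a}v^{-2k}$. The column action is similar.

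\subsection{Stated $SL_n$-skein modules}
The definitions of marked 3-manifolds, stated $n$-webs and their skein modules are those of \cite{LS}, see also \cite[Section 2]{Wa}. Write $\bar i=n+1-i$. We use the following facts. The first four are from \cite{LS}, and for (S4) see also \cite[Section 8]{LY}.

\begin{itemize}
\item[(S1)] A strand passing close to a marking can be {\bf cut}. It equals a sum over $i$, with fixed nonzero coefficients, of the webs having two new consecutive endpoints with states $i$ and $\bar i$.

\item[(S2)] A marking makes the skein module an $O_q(SL_n)$-comodule, by coacting on the states. A piece of a web in a cube adjacent to the marking can be replaced by parallel strands, if the states are transformed by the Reshetikhin--Turaev operator of that piece. The defining relations at the marking are instances of this rule.

\item[(S3)] The skein algebra of the bigon is $O_q(SL_n)$. The stated core arcs are the $u_{ij}$. With the opposite orientation they are scalar multiples of quantum minors of size $n-1$.

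\item[(S4)] Let $S$ be a connected surface with one marked point on its boundary, and take disjoint arcs based there that form a spine of $S$. Their bigon neighborhoods give a linear isomorphism from a tensor power of $O_q(SL_n)$ onto the stated skein algebra of $S$. The stated arcs generate this algebra.
\end{itemize}

Since $v$ is not a root of unity, $O_q(SL_n)$-comodules are semisimple, and the following holds \cite{CKM,El,Po}.

\begin{itemize}
\item[(S5)] The Reshetikhin--Turaev functor, from $n$-webs in a cube modulo the skein relations to $O_q(SL_n)$-comodules, is full and faithful.
\end{itemize}

\section{Bernstein--Sato polynomials for the $q$-Weyl algebra}\label{weyl}

Let $\F$ be the vector space with basis $u^a$, $a\in\mathbb Z_{\geq0}^d$, graded by $\deg u^a=\sum_p a_p$. Let $1_p$ be the $p$-th unit vector. For $1\le p\le d$ define
$$x_pu^a=u^{a+1_p},\qquad \partial_pu^a=(1-q^{-2a_p})u^{a-1_p},\qquad \Theta_pu^a=v^{a_p}u^a .$$
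The {\bf $q$-Weyl algebra} $\W\subset\End(\F)$ is generated by the $x_p$, $\partial_p$ and $\Theta_p^{\pm1}$. Generators with different indices commute. With $\theta_p=\Theta_p^{-4n}$ we have
\begin{equation}\label{weylrel}
x_p\partial_p=1-\theta_p,\quad \partial_px_p=1-q^{-2}\theta_p,\quad \Theta_px_p=v\,x_p\Theta_p,\quad \Theta_p\partial_p=v^{-1}\partial_p\Theta_p .
\end{equation}

A {\bf torus monomial} is an element $\Theta^\beta=\prod_p\Theta_p^{\beta_p}$ with $\beta\in\mathbb Z^d$. For $\alpha\in\mathbb Z^d$, let $y^\alpha$ be the product of the $x_p^{\alpha_p}$ with $\alpha_p\geq0$ and the $\partial_p^{-\alpha_p}$ with $\alpha_p<0$. The elements $y^\alpha\Theta^\beta$ span $\W$ by \eqref{weylrel}, and they are independent because $v$ is not a root of unity. We grade $\W$ by $\deg y^\alpha\Theta^\beta=\sum_p\alpha_p$. The algebra $\W$ is a quotient of an iterated Ore extension of a Laurent polynomial ring, so it is Noetherian.

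Let $\W_m$ be the span of the products of at most $m$ generators. It is a graded subspace, and its dimension is at least a positive constant times $m^{2d}$. For a right ideal $I$, put
$$\mu(I)=\sup_{m\geq1}\ m^{-d}\dim \W_m/(I\cap\W_m).$$
We call $I$ {\bf holonomic} if $\mu(I)<\infty$.

For a subspace $X$ of $\W$ or $\F$, let $\ini(X)$ be the span of the top degree components of its elements. Then $\ini(I)$ is a graded right ideal. The space $\ini(I\cap\W_m)$ has the same dimension as $I\cap\W_m$ and lies in $\ini(I)\cap \W_m$. Hence
\begin{equation}\label{initial}
\mu(\ini(I))\leq\mu(I).
\end{equation}

\subsection{A bound for the dimension}

\begin{proposition}\label{bound}
For every right ideal $I$ we have $\dim\F/I\F\leq d!\,\mu(I)$.
\end{proposition}

\begin{proof}
Since $\ini(I)\F\subset\ini(I\F)$, we have $\dim\F/I\F\leq\dim\F/\ini(I)\F$. By \eqref{initial} we may therefore assume that $I$ is graded.

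The graded dual $\F^\vee$ is a right $\W$-module. It is a sum of lines on which the $\Theta_p$ act by distinct characters, and the $x_p,\partial_p$ carry each line onto its neighbors. So $\F^\vee$ is simple, with endomorphism ring $R$.

Let $\varphi_1,\dots,\varphi_k\in\F^\vee$ be independent and vanish on $I\F$. By the density theorem, the map $\W/I\to(\F^\vee)^k$, $w\mapsto(\varphi_iw)_i$, is onto. Let $\varepsilon\in\F^\vee$ be the constant term functional. For some $m_0$, the image of $\W_{m_0}$ contains the $k$ vectors having one coordinate $\varepsilon$ and the others zero. The functionals $\varepsilon\,\partial^a$, $a\in\mathbb Z^d_{\geq0}$, are independent. Thus
$$k\binom{m+d}{d}\leq\mu(I)(m+m_0)^d .$$
Letting $m\to\infty$ completes the proof.
\end{proof}

\subsection{Indicial elements}
The next lemma is Bernstein's inequality for $\W$. The proof follows Joseph's argument for the usual Weyl algebra, see \cite{Co}.

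\begin{lemma}\label{bernstein}
Let $\xi$ be a nonzero element of a right $\W$-module. There is $\epsilon>0$ such that $\dim \xi\W_m\geq \epsilon\, m^d$ for all $m$.
\end{lemma}

\begin{proof}
We claim that there is $C$ such that $1$ lies in the span of $\W_{Cm}\,w\,\W_{Cm}$ for every $m\geq1$ and every nonzero $w\in\W_m$.

The operation $w\mapsto\Theta_pw-v^jw\Theta_p$ deletes the terms $y^\alpha\Theta^\beta$ with $\alpha_p=j$. It multiplies each other term by a nonzero multiple of $\Theta_p$. After $O(m)$ such operations a single $\alpha$ remains. Multiplying by $y^{-\alpha}$, we get a nonzero Laurent polynomial in the $\Theta_p$, with exponents of size $O(m)$.

On an element $x^\gamma f(\Theta_1,\dots,\Theta_d)$, the operation $w\mapsto wx_p-v^jx_pw$ deletes the terms with $\beta_p=j$. It multiplies each other term by a nonzero multiple of $x_p$. After $O(m)$ such operations we have a nonzero multiple of a single $x^\gamma\Theta^\beta$, and we multiply by $\Theta^{-\beta}$. Finally, the identity
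$$\partial_px_p^{k}-q^{-2k}x_p^k\partial_p=(1-q^{-2k})x_p^{k-1}$$
reduces $x^\gamma$ to $1$ in $O(m)$ steps. This proves the claim.

By the claim, the action map $\W_m\to\operatorname{Hom}(\xi\W_{Cm},\xi\W_{(C+1)m})$ is injective. Hence $(\dim\xi\W_{(C+1)m})^2\geq\dim\W_m$, and the lemma follows.
\end{proof}

Put $\Theta=\Theta_1\cdots\Theta_d$. It acts by $v^k$ on the degree $k$ part of $\F$, and $\Theta w=v^kw\Theta$ for $w\in\W$ homogeneous of degree $k$. An element $B\in\W$ is {\bf indicial} if
$$B=b(\Theta)+(\text{terms of negative degree})$$
for a nonzero polynomial $b\in R[s]$. We call $b$ the polynomial of $B$.

\begin{proposition}\label{bfunction}
Every holonomic right ideal $I$ contains an indicial element.
\end{proposition}

\begin{proof}
Left multiplication by $\Theta$ preserves the graded right ideal $\ini(I)$. So it defines an endomorphism $s$ of the right module $Q=\W/\ini(I)$. Then $Q\otimes_{R[s]}R(s)$ is a cyclic module over the $q$-Weyl algebra with ground field $R(s)$.

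Suppose that this module is nonzero. By Lemma \ref{bernstein} over $R(s)$, there are at least $\epsilon m^d$ products $w_i\in\W_m$ whose classes are independent over $R(s)$. The elements $\Theta^jw_i\in\W_{2m}$, with $0\leq j<m$, are then independent over $R$ in $Q$. For large $m$ this contradicts \eqref{initial}.

Thus $b(\Theta)\in\ini(I)$ for some nonzero $b\in R[s]$, which is the assertion.
\end{proof}

\begin{lemma}\label{ore}
Let $B$ be indicial and let $r\in\W$. Then $rB'=Br'$ for some indicial $B'$ and some $r'\in\W$.
\end{lemma}

\begin{proof}
Let $V_k\subset\W$ be the span of the homogeneous elements of degree at most $k$. Let $Q_k$ be its image in $Q=\W/B\W$. If $w$ is homogeneous of degree $k$, then $Bw\equiv w\,b(v^k\Theta)$ modulo $V_{k-1}$. Hence
$$Q_k\,b(v^k\Theta)\subset Q_{k-1}.$$

The Rees ring $\bigoplus_kV_kt^k$ is isomorphic to $\W[t]$, so it is Noetherian. The module $\bigoplus_k Q_kt^k$ over it is cyclic. If $\bar r$ is the class of $r$, the submodule $\bigoplus_k(Q_k\cap\bar r\W)t^k$ is therefore finitely generated. So there is $l\geq0$ with $Q_k\cap\bar r\W\subset\bar rV_{k+l}$ for all $k$.

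Choose $a\geq0$ with $r\in V_a$, and put $b'(s)=\prod_{k=-l}^{a}b(v^ks)$. Then
$$\bar r\,b'(\Theta)\in Q_{-l-1}\cap\bar r\W\subset\bar rV_{-1}.$$
Thus $r(b'(\Theta)-w)\in B\W$ for some $w\in V_{-1}$.
\end{proof}

\subsection{A finite presentation}
Let $I=\sum_{i=1}^Nr_i\W$. A {\bf certificate} for $I$ consists of indicial elements $B,B_1,\dots,B_N$ and elements $w_i,r_i'\in\W$ such that
\begin{equation}\label{cert}
B=\sum_ir_iw_i,\qquad r_iB_i=Br_i'\quad(1\leq i\leq N).
\end{equation}
By Proposition \ref{bfunction} and Lemma \ref{ore}, a certificate exists when $I$ is holonomic. A {\bf cutoff} for it is an integer $h\geq0$ such that none of the polynomials of $B,B_1,\dots,B_N$ vanishes at $v^j$ for any $j>h$. Cutoffs exist because the powers of $v$ are distinct.

\begin{proposition}\label{finite}
Take a certificate with cutoff $h$. Let $k\geq h$ be such that $r_i\F_{\leq h}\subset\F_{\leq k}$ for all $i$. Then the inclusion of $\F_{\le k}$ in $\F$ induces an isomorphism
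\begin{equation}\label{presentation}
\F_{\leq k}\Big/\Big(B\F_{\leq k}+\sum_ir_i\F_{\leq h}\Big)\simeq\F/I\F .
\end{equation}
\end{proposition}

\begin{proof}
For $j>h$, each of $B,B_1,\dots,B_N$ acts on $\F_{\leq j}/\F_{\leq j-1}$ by a nonzero scalar. Hence
$$\F=\F_{\leq h}+B\F=\F_{\leq h}+B_i\F,\qquad B\F\cap\F_{\leq k}=B\F_{\leq k}.$$
By \eqref{cert}, we have $B\F\subset I\F$ and
$$r_i\F=r_i\F_{\leq h}+r_iB_i\F\subset r_i\F_{\leq h}+B\F.$$
So $I\F=B\F+\sum_ir_i\F_{\leq h}$, and \eqref{presentation} follows.
\end{proof}

\section{Skein modules as quotients of $\F$}\label{skein}

From now on $d=gn^2$. The bases of subsection \ref{matrices} identify $\F$ with $O_q(M_n)^{\otimes g}$. An index $p$ is now a position in one of $g$ square arrays. Two positions are {\bf neighbors} if they are adjacent in a row or a column of the same array.

Let $D_k$ be multiplication by $\det_q$ in the $k$-th factor, and put
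$$\P=\F\Big/\sum_k(D_k-1)\F=O_q(SL_n)^{\otimes g}.$$

\subsection{Difference operators on quantum matrices}
Let $\D\subset\End(\F)$ be the algebra generated by the left multiplications, the right multiplications, the row actions and the column actions on all $g$ factors. The $D_k$ are central in $\D$, so $\D$ acts on $\P$. The first part of the next lemma is the oscillator form of these actions \cite{Ha}.

\begin{lemma}\label{oscillator}
\begin{enumerate}
\item A Chevalley generator acts, in the row or the column action, as a sum of $n$ nonzero multiples of elements $x_p\partial_{p'}\Theta^\beta$. Here $p$ runs through one row or column, and $p'$ is its neighbor in a fixed adjacent one. Every ordered pair of neighbors occurs for some Chevalley generator.
\item $\D\subset\W$, and the generators of $\D$ have explicit expressions in $\W$.
\item The kernel of $\D\to\End(\P)$ is $\sum_k(D_k-1)\D$.
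\end{enumerate}
\end{lemma}

\begin{proof}
(1) In the column action, a Chevalley generator is a twisted derivation that replaces $u_{ij}$ by $u_{i,j\pm1}$, for one fixed $j$ and a fixed sign. When $u^a$ is read row by row, the powers of these two generators are adjacent, and they $q$-commute. So row $i$ contributes a quantum integer $[a_{ij}]$, times a power of $v$ whose exponent is affine in $a$, times the shifted monomial. For the row action, read $u^a$ column by column.

(2) The $K_a$ act by torus monomials, so (1) covers both actions of $U$. Left multiplication by $u_{11}$ and right multiplication by $u_{nn}$ are operators $x_p$. The twisted Leibniz rule expresses multiplication by any $u_{ij}$ through these and the actions of $U$.

(3) The algebra $\D$ is $\mathbb Z^g$-graded. Modulo $\sum_k(D_k-1)\D$, any element is a sum of homogeneous elements whose degrees are distinct modulo $n\mathbb Z^g$. Since $\P$ is $(\mathbb Z/n)^g$-graded, the sum acts by zero on $\P$ only if each summand does. No nonzero multiple of $\det_q-1$ is homogeneous, so $\F\to\P$ is injective on each multihomogeneous component. Each summand is therefore zero.
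\end{proof}

\subsection{The handlebody}\label{handlebody}
Let $H$ be a thickened disk with $g$ holes, with one marking $e$. By (S4), it contains $g$ disjoint thickened bigons, called {\bf bands}, which identify $\P$ with $S_n(H,e,v)$. Their markings are subintervals $e_1<\dots<e_{2g}$ of $e$, and the $k$-th band runs from $e_{2k-1}$ to $e_{2k}$.

Remove from $H$ a regular neighborhood of the bands and of an initial segment of $e$ containing all the $e_j$. What remains is a product $\Sigma\times[0,1]$, with $\Sigma\times\{1\}\subset\partial H$. The rest of $e$ is vertical in this product, over a point of $\partial\Sigma$. The stated skein algebra $A$ of $\Sigma$, with this marked point, acts on $\P$ from the left.

Near $e$, each band has a front and a back. The following arcs and their reverses are called {\bf elementary}:
\begin{itemize}
\item the short arc from just above $e_j$ to just below $e_j$, in front of the band;
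\item the short arc from just below $e_j$ to just above $e_j$, behind the band;
\item the arcs along the upper edge and along the lower edge of the $k$-th band.
\end{itemize}
An elementary arc lies in a slightly larger band. Adding it, with state $\bar a$ at its start and state $b$ at its end, is thus an operator on one factor of $\P$. These operators form an $n\times n$ matrix. For the arcs listed, we call these matrices $\Lambda_j^+$, $\Lambda_j^-$, $X_k$ and $Y_k$, in this order.

By (S3), the entries of $X_k$ are the left multiplications by the $u_{ij}$, and those of $Y_k$ are the right multiplications. By (S2), $\Lambda_j^\pm$ is given by the $R$-matrix for crossing the strands that end on $e_j$. So its entries are those of $l^+$ or $l^-$, or their antipodes, up to nonzero scalars. They act through the comodule structure at $e_j$, which is the row action for odd $j$ and the column action for even $j$.

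One short arc passes over the strands and the other passes under them, and their crossings with a given strand have the same sign. This gives the only two properties that we need.

\begin{itemize}
\item[(L1)] All $\Lambda_j^+$ are triangular of one type, and all $\Lambda_j^-$ are triangular of the opposite type. The $a$-th diagonal entries of $\Lambda_j^+$ and $\Lambda_j^-$ are nonzero multiples of the same torus monomial.
\item[(L2)] The diagonal entries give all the $K_a$ of the action at $e_j$, up to scalars and inversion. The entries next to the diagonal give all its Chevalley generators, up to scalars and factors $K_a^{\pm1}$.
\end{itemize}

We regard all these entries as elements of $\D$. The reversed elementary arcs also act by elements of $\D$, again by (S2) and (S3).

\begin{lemma}\label{lift}
Every element of $A$ acts on $\P$ as an element of $\D$ does. For a given stated simple arc, such an element of $\D$ can be written down explicitly.
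\end{lemma}

\begin{proof}
By (S4) it suffices to treat a simple arc $\gamma$. We may assume that its $[0,1]$-coordinate is strictly monotone. A monotone arc is determined up to isotopy by its homotopy class and its framing, and a change of framing multiplies it by a scalar. So we may assume that $\gamma$ follows a sequence of elementary arcs, at different levels. Consecutive arcs meet over a gap of $e$, that is, over a component of $e\setminus\bigcup_je_j$.

Push these meeting points to $e$ and cut them by (S1), starting with the one at the lowest level. Each new endpoint is placed next to the interval $e_j$ to which its elementary arc belongs, and we enlarge that interval to contain it. The middle of each gap stays free for later cuts. The result is a sum of unions of stated elementary arcs, lying in a nested sequence of larger and larger bands. Each union acts as the composite of the corresponding operators.
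\end{proof}

If the arc descends from level $1$ to level $0$, this proof expresses its matrix as a product of elementary matrices, taken in the order of the path. The cuts insert constant invertible diagonal matrices between the factors. A cut between two front arcs, or between two back arcs, always has the same form, and we absorb its constant into $\Lambda_j^\pm$. Put
$$P_j=\Lambda_{2g}^+\cdots\Lambda_j^+,\qquad Q_j=\Lambda_j^-\cdots\Lambda_{2g}^-,\qquad P_{2g+1}=Q_{2g+1}=1.$$
Consider the arcs that go down in front of the bands and come back up behind them, possibly following an edge of one band in between. They show that the entries of the matrices
\begin{equation}\label{arcs}
P_j*Q_j,\qquad P_{2k}*X_k*Q_{2k+1},\qquad P_{2k-1}*Y_k*Q_{2k}
\end{equation}
act on $\P$ as stated arcs of $A$, up to nonzero scalars. Here $1\leq j\leq 2g$, $1\leq k\leq g$, and each $*$ stands for a constant invertible diagonal matrix.

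\subsection{Closed 3-manifolds}
Let $\tM$ be the closed 3-manifold $M$ minus an open ball, with one marking on the boundary sphere. A Heegaard diagram presents $\tM$ as $(H,e)$ with 2-handles attached along the curves $c_k\times\{1\}\subset\Sigma\times\{1\}$. Attaching the same 2-handles to $\Sigma\times[0,1]$ gives a handlebody $H'$ of genus $g$, with one marking.

Join each $c_k$ to the marked point by a simple path. Take a trivial stated arc at the marking and slide it along this path over the $k$-th 2-handle. The difference of the two arcs is an element of $A$. As $k$, the orientation and the states vary, we obtain finitely many elements $\rho_1,\rho_2,\ldots\in A$.

\begin{lemma}\label{slides}
$S_n(\tM,v)\simeq\P/\sum_i\rho_i\P$ and $S_n(H',v)\simeq A/\sum_i\rho_iA$.
\end{lemma}

\begin{proof}
By general position, attaching 2-handles divides the skein module by the differences $w'-w$, where $w'$ is obtained from $w$ by sliding an edge over a 2-handle, compare \cite{Pr}. The left multiples of webs by the $\rho_i$ are of this form.

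Conversely, we may assume that the sliding piece of $w$ lies at a higher level than the rest of $w$, near the end of the chosen path to $c_k$. Drag the two strands that join it to the rest of $w$ back along this path. Cut one of them by (S1), and then cut the other between the two new endpoints, so that the sliding piece has the two highest endpoints. This writes $w'-w$ as an element of $\sum_i\rho_i\P$, or of $\sum_i\rho_iA$.
\end{proof}

For generic $v$, the next lemma is essentially contained in \cite{GJS}.

\begin{lemma}\label{sphere}
The natural map $S_n(M,v)\to S_n(\tM,v)$ is an isomorphism.
\end{lemma}

\begin{proof}
The states of a web $w$ in $\tM$ span a tensor product of copies of the vector comodule and its dual. Project a state to the invariant part. By (S5), the projection is represented by a combination of webs in a cube, which is unique modulo skein relations. Capping $w$ with this combination gives an element of $S_n(M,v)$.

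The projection commutes with comodule maps, so by (S2) this defines a linear map $S_n(\tM,v)\to S_n(M,v)$. It is a left inverse of the natural map. The composite in the other order is the projection of $S_n(\tM,v)$ onto its invariant part. It remains to show that the comodule $S_n(\tM,v)$ is trivial.

The arc with matrix $P_1*Q_1$ is parallel to $\partial\Sigma$. In $\tM$ it can be pulled across the boundary sphere to a trivial arc. So the entries of $P_1*Q_1$ induce scalars on the quotient $S_n(\tM,v)$ of $\P$. By (L1) and (L2), one corner entry is a nonzero multiple of $K_a^{\pm2}$, for the comodule structure at the whole marking $e$. This operator is not a scalar on any nontrivial simple comodule.
\end{proof}

Let $r_1,\dots,r_N\in\D\subset\W$ consist of the elements $D_k-1$ and of lifts of the $\rho_i$ given by Lemma \ref{lift}. Put $I=\sum_ir_i\W$. Lemmas \ref{slides} and \ref{sphere} give part (1) of Theorem \ref{B}.

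\begin{corollary}\label{quotient}
$S_n(M,v)\simeq\F/I\F$.
\end{corollary}

\section{Holonomicity}\label{holonomic}

In this section we prove part (2) of Theorem \ref{B}. Write $[X]$ for the image in $\W/I$ of a subspace or element $X$ of $\W$. For a finite set $E\subset\W$, let $E^m$ be the span of the products of at most $m$ elements of $E$, and put
$$\mu(E)=\sup_{m\geq1}\ m^{-d}\dim[E^m].$$
If $E$ is the set of generators of $\W$, then $\mu(E)=\mu(I)$. We start from a set supplied by topology and enlarge it until it contains these generators.

Let $E_0\subset\D$ be the set of entries of the matrices \eqref{arcs}. Let $T_k$ be the product of the $\Theta_p$ over the $k$-th array, and put $E_1=E_0\cup\{T_1^{\pm1},\dots,T_g^{\pm1}\}$. The letter $C$ denotes constants depending only on $n$ and $g$.

\begin{lemma}\label{start}
$\mu(E_1)\leq C\,c^{\,g(n^2-1)}$.
\end{lemma}

\begin{proof}
For $a\in A$, choose $\tilde a\in\D$ acting on $\P$ as $a$ does. By Lemma \ref{oscillator}(3), the class $[\tilde a]$ depends only on $a$. The linear map $a\mapsto[\tilde a]$ vanishes on $\sum_i\rho_iA$. By Lemma \ref{slides} it factors through $S_n(H',v)$.

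The cores of the 2-handles, extended by $c_k\times[0,1]$, are meridian disks of $H'$. The monotone arcs in \eqref{arcs} can be made to run along the fixed wedge in $\Sigma$. A product of at most $m$ of them then meets these disks in at most $Ccm$ points.

Gather the strands through each disk into a band dual to that disk, drag both ends of the band to the marking, and cut there by (S1). The rest of the web lies in a ball next to the marking, and (S2) removes it, changing only the states. By (S3), the product lies in the image of the elements of $O_q(SL_n)^{\otimes g}$ of degree at most $Ccm$ in each factor.

The elements of degree at most $s$ in $O_q(SL_n)$ are spanned by the monomials whose degree lies in $(s-n,s]$. So they form a space of dimension $O(s^{n^2-1})$. Hence
$$\dim[E_0^m]\leq C(cm)^{g(n^2-1)}.$$

The elements of $E_0$ are multihomogeneous, so they commute with the $T_k$ up to scalars. Thus $[E_1^m]$ lies in the sum of the $(2m+1)^g$ spaces $[E_0^m]\,T_1^{s_1}\cdots T_g^{s_g}$ with $|s_k|\leq m$. Since $d=g(n^2-1)+g$, the lemma follows.
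\end{proof}

Put $D=D_1\cdots D_g$, so that $D-1\in I$.

\begin{lemma}\label{enlarge}
Let $E,E'\subset\W$ be finite sets, and let $s\geq2$.
\begin{enumerate}
\item If $E'\subset E^s$, then $\mu(E\cup E')\leq s^d\mu(E)$.
\item Let $t$ be a torus monomial with $t^r\in E$ for an integer $r\neq0$. Suppose that each element of $E$ is a sum of at most $s$ eigenvectors for conjugation by $t$. Then $\mu(E\cup\{t,t^{-1}\})\leq2|r|(3s)^d\mu(E)$.
\item Suppose that $D\in E$, that each element of $E$ commutes with $D$ up to a nonzero scalar, and that $DE'\subset E^s$. Then $\mu(E\cup E')\leq s^d\mu(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear.

(2) Put $\kappa=t^r$. Write $a\in E$ as $\sum_\nu a_\nu$, where $ta_\nu t^{-1}=v^\nu a_\nu$. For $0\leq j<s$,
$$\kappa^ja\,\kappa^{s-1-j}=\sum_\nu v^{rj\nu}a_\nu\kappa^{s-1}.$$
The numbers $v^{r\nu}$ are distinct. By the Vandermonde determinant, $a_\nu\kappa^{s-1}\in E^s$.

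Consider a product of at most $m$ factors $a_\nu$ and $t^{\pm1}$. Insert powers of $\kappa$ and move the remaining powers of $t$ to the right. The product then lies in $E^{sm}t^l$ for some $l$ with $|l|\leq|r|sm$. Write $t^l=\kappa^{l'}t^{j}$ with $|l'|\leq sm$ and $|j|<|r|$. Since $\kappa^{l'+sm}\in E^{2sm}$, we obtain
$$(E\cup\{t,t^{-1}\})^m\subset\sum_{|j|<|r|}E^{3sm}\,\kappa^{-sm}t^j .$$
Right multiplication by $\kappa^{-sm}t^j$ is a linear operator on $\W/I$, so the bound follows.

(3) We claim that $D^mw\in E^{sm}$ for each product $w$ of $m$ elements of $E\cup E'$. Write $w=aw'$, where $a$ is the first factor. Then $Da\in E^s$. Each product of elements of $E$ commutes with $D$ up to a scalar, so
$$D^mw=D^{m-1}(Da)w'\in E^sD^{m-1}w'.$$
The claim follows by induction. Since $D^m-1\in I$, we have $[w]=[D^mw]\in[E^{sm}]$.
\end{proof}

\begin{proposition}\label{main}
$\mu(I)\leq C\,c^{\,g(n^2-1)}$.
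\end{proposition}

\begin{proof}
Start with $E=E_1$. To {\bf adjoin} an element means to add it to $E$ by one of the three parts of Lemma \ref{enlarge}. The construction below does not involve the curves $c_k$. The number of steps, and the integers $r,s$ in each step, are bounded in terms of $n$ and $g$. By Lemma \ref{start}, it suffices to adjoin all the generators of $\W$.

{\bf Step 1}: the generators of $\D$. Fix $j$, and write the first matrix in \eqref{arcs} as $L=PQ$, where $P=P_j$ and $Q=*Q_j$. Reversing the order of the indices if necessary, we may assume that $P$ is lower triangular and $Q$ is upper triangular. By (L1), $P_{aa}$ and $Q_{aa}$ are nonzero multiples of one torus monomial $t_a$.

Suppose that the first $a-1$ columns of $P$ and the first $a-1$ rows of $Q$ have been adjoined. For $i\geq a$,
$$P_{aa}Q_{ai}=L_{ai}-\sum_{b<a}P_{ab}Q_{bi},\qquad P_{ia}Q_{aa}=L_{ia}-\sum_{b<a}P_{ib}Q_{ba}.$$
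Taking $i=a$, we adjoin $t_a^2$, and then $t_a^{\pm1}$ by Lemma \ref{enlarge}(2). The same equations now give the $a$-th column of $P$ and the $a$-th row of $Q$.

By induction we adjoin the entries of all the $P_j$ and $Q_j$. These matrices are triangular, and the inverses of their diagonal entries have been adjoined. So we can adjoin the entries of their inverses, and then those of
$$\Lambda_j^+=P_{j+1}^{-1}P_j,\qquad \Lambda_j^-=Q_jQ_{j+1}^{-1}.$$
The other two matrices in \eqref{arcs} now give the entries of $X_k$ and $Y_k$. By (L2) we can adjoin all the generators of $\D$, and also $D$.

{\bf Step 2}: one derivative in each array. Fix the $k$-th factor, and let $p$ be its position $(1,1)$. By \eqref{minor} and induction,
$$\Delta u_{11}^{m}=q^{-2m}u_{11}^m\Delta+(1-q^{-2m})\,{\det}_q\,u_{11}^{m-1}.$$
Let $\sigma$ multiply $u^a$ by $q^{-\sum_ja_{1j}-\sum_ia_{i1}}$. Moving $\Delta$ past the other factors of $u^a$ by \eqref{minor}, we get
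\begin{equation}\label{derivative}
D_k\,\partial_p(f)=\Delta f-\sigma(f)\Delta\qquad\text{for }f\in\F .
\end{equation}
The operator $\sigma$ is the product of $T_k^{-4}$ with the row and column actions of $K_1^{-1}$. So \eqref{derivative} shows that $D\partial_p\in E^s$ for a bounded $s$.

At this stage $E$ consists of elements of $\D$ and the $T_k^{\pm1}$. All of them commute with $D$ up to scalars. By Lemma \ref{enlarge}(3), we adjoin the $g$ operators $\partial_p$ simultaneously.

{\bf Step 3}: all positions. Say that a position $p$ is {\bf reached} if elements $x_p\Theta^\beta$ and $\partial_p\Theta^{\beta'}$ have been adjoined, for some $\beta,\beta'$. The position $(1,1)$ of each array is reached, because there $x_p$ is left multiplication by $u_{11}$.

Let $p$ be reached. By \eqref{weylrel}, the two products of $x_p\Theta^\beta$ and $\partial_p\Theta^{\beta'}$ are nonzero multiples of
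$$(1-\theta_p)\Theta^{\beta+\beta'}\qquad\text{and}\qquad(1-q^{-2}\theta_p)\Theta^{\beta+\beta'}.$$
So we adjoin $\Theta^{\beta+\beta'}$ and $\theta_p\Theta^{\beta+\beta'}$. By Lemma \ref{enlarge}(2) we adjoin the inverse of the first, hence $\theta_p$, and then $\Theta_p^{\pm1}$.

Let $p'$ be a neighbor of $p$. In the sums of Lemma \ref{oscillator}(1), at most one term fails to commute with $\Theta_p$. Conjugating by $\Theta_p$ and subtracting isolates that term. So we adjoin elements $x_p\partial_{p'}\Theta^\gamma$ and $x_{p'}\partial_p\Theta^{\gamma'}$.

The two products of $x_p\partial_{p'}\Theta^\gamma$ with $\partial_p\Theta^{\beta'}$ are nonzero multiples of
$$(1-\theta_p)\partial_{p'}\Theta^{\gamma+\beta'}\qquad\text{and}\qquad(1-q^{-2}\theta_p)\partial_{p'}\Theta^{\gamma+\beta'}.$$
Hence we adjoin $\partial_{p'}\Theta^{\gamma+\beta'}$. In the same way, $x_{p'}\partial_p\Theta^{\gamma'}$ and $x_p\Theta^\beta$ give $x_{p'}\Theta^{\gamma'+\beta}$. So $p'$ is reached.

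It follows that every position is reached and every $\Theta_p^{\pm1}$ is adjoined. Multiplying by torus monomials, we adjoin every $x_p$ and $\partial_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The three parts are Corollary \ref{quotient}, Proposition \ref{main} and Proposition \ref{bfunction}.
\end{proof}

\section{Applications: computing and bounding the dimension}

We write $\hgt$ for the absolute logarithmic height of an algebraic number, and refer to \cite{BG} for its properties.

\begin{proof}[Proof of Theorem \ref{A}]
Stabilize the diagram if its genus is zero. The algorithm has four steps.

{\bf Step 1}: write down $r_1,\dots,r_N$ in the basis $y^\alpha\Theta^\beta$ of $\W$, using Lemmas \ref{lift} and \ref{oscillator}.

{\bf Step 2}: find a certificate. For $m=1,2,\dots$, look for $w_i\in\W_m$ such that $\sum_ir_iw_i$ is indicial. For fixed $m$, this asks whether a finite linear system over $\mathbb Q(v)$ has a solution with $b\neq0$. The search stops by Theorem \ref{B}(3), and it yields $B$. Then look in the same way for $B_i,r_i'\in\W_m$ satisfying \eqref{cert}. This search stops by Lemma \ref{ore}.

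{\bf Step 3}: find a cutoff. Let $b$ be one of the polynomials in the certificate. If $v$ is an indeterminate, clear denominators. Then $b(v^j)\neq0$ as soon as $j$ exceeds the degrees of all coefficients of $b$. If $v$ is algebraic, then $\hgt(v)>0$ by Kronecker's theorem, and $\hgt(v^j)=j\hgt(v)$. So $b(v^j)\neq0$ as soon as $j\hgt(v)$ exceeds the heights of the roots of $b$. Heights can be computed to any precision.

{\bf Step 4}: compute the left side of \eqref{presentation} by linear algebra. By Proposition \ref{finite} and Corollary \ref{quotient}, it is $S_n(M,v)$.

Given a web, push it into $H$ and cut it as in the proof of Lemma \ref{start}. This gives an element of $\F$. Subtracting elements of $B\F$ moves it into $\F_{\leq k}$, where its coordinates can be read off. To obtain a basis consisting of webs without endpoints, enumerate such webs until their coordinate vectors span.
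\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Combine Corollary \ref{quotient} with Propositions \ref{bound} and \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Dthm}]
Let $v$ be an indeterminate. The $r_i$ are given by the same formulas for every parameter, so they specialize at $v=\zeta$ to the corresponding elements for $\zeta$. Fix a certificate over $\mathbb Q(v)$.

Discard $0$ and the finitely many roots of unity of degree at most $\delta$. Discard also the finitely many $\zeta$ at which a coefficient of the certificate has a pole, or the leading coefficient of one of its polynomials vanishes. For the remaining $\zeta$, the certificate specializes to a certificate. There are constants $C_1,C_2>0$ such that every root $z$ of a specialized polynomial satisfies
$$\hgt(z)\leq C_1\hgt(\zeta)+C_2.$$

Choose a cutoff $h\geq C_1+1$ over $\mathbb Q(v)$. Suppose that $h$ is not a cutoff at $\zeta$. Then $\zeta^j$ is such a root for some $j>h$. This gives $j\hgt(\zeta)\leq C_1\hgt(\zeta)+C_2$, so $\hgt(\zeta)\leq C_2$. By Northcott's theorem, only finitely many $\zeta$ of degree at most $\delta$ have this property.

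For every other $\zeta$, Proposition \ref{finite} presents $S_n(M,\zeta)$ by the specialization of one fixed finite matrix over $\mathbb Q(v)$. This matrix has its generic rank at all but finitely many $\zeta$.
\end{proof}

Theorem \ref{Dthm} supports the following natural expectation, which we have not proved.

\begin{conjecture}
For every $n$ and every closed 3-manifold $M$, the dimension of $S_n(M,\zeta)$ is the same for all $\zeta\in\mathbb C^\times$ that are not roots of unity.
\end{conjecture}

By Theorem \ref{A}, the conjecture can be decided for any given $n$, $M$ and algebraic $\zeta$.

\end{document}
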